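\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*)}

\title{\Large\textbf{Discrete quadrics with circular quadrilaterals and touching inscribed conics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Quadrics are isothermic surfaces, and confocal quadrics form an orthogonal system whose coordinate functions factorise. We determine the generic factorisable nets that have the classical discrete counterparts of these properties. A generic factorisable surface net has circular quadrilaterals and touching inscribed conics, that is, it is discrete isothermic, if and only if it is generated by two Poncelet chains for one pair of conics. Such nets approximate patches of all triaxial ellipsoids and hyperboloids to second order. For every triaxial ellipsoid we also obtain, in closed form, a convex discrete isothermic ellipsoid made of two infinite nets. In dimension at least three, generic factorisable circular coordinate systems are likewise generated by Poncelet chains, and their coordinate surfaces are automatically isothermic. They exist only in the signatures $(2,1)$ and $(2,2)$, and so never in Euclidean space.
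\end{abstract}

\section{Introduction}

Circular nets are the classical discretisation of curvature line parametrisations and of orthogonal coordinate systems \cite{CDS,DDG}. The discrete isothermic nets of Bobenko and Pinkall \cite{BP}, in their general form with factorised cross-ratios, are the circular nets that are also Koenigs nets \cite{BS}. Bobenko and Fairley \cite{BF} proved that Koenigs nets are exactly the nets of planar quadrilaterals with touching inscribed conics. They also related planar line grids with this property to polygonal chains in conics and to incircular nets. Higher-dimensional inscribed quadrics were studied later in \cite{AF}.

Quadrics are among the oldest examples of isothermic surfaces, but it has been difficult to find their counterparts among discrete isothermic nets. The discretisation of quadrics and of confocal systems is one of the motivations for incircular nets \cite{AB}, and the discrete ellipsoid and discrete confocal quadrics are the two open problems with which the lecture \cite{Durham} begins. Bobenko, Schief, Suris and Techter answered these problems by changing the notion of orthogonality. Their nets in \cite{BSST1} are factorisable and Koenigs, but circularity is replaced by a condition on a pair of dual lattices. In \cite{BSST2} they showed that smooth confocal coordinates are characterised by orthogonality and factorisability, and they defined general discrete confocal systems accordingly. For further work on discrete ellipsoids, see \cite{HST}. In the plane, the centres of the circles of an incircular net give discrete confocal conics that are circular \cite{AB,BSST2}, and incircular nets can be lifted to grids of generators on one-sheeted hyperboloids \cite{ABST}. Analytic isothermic surfaces can also be approximated locally by solving a discrete Cauchy problem \cite{BM}, but this method does not preserve the special structure of a quadric. To our knowledge, it has remained open whether a discrete ellipsoid can be both factorisable and isothermic, and whether a spatial discrete confocal system can be circular.

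In this paper we answer both questions. The quadrilaterals of a factorisable net with planar faces turn out to be affine images of quadrilaterals in a grid of lines tangent to a conic $\cC$, as in \cite{BF}. In Section~\ref{sec:chains} we construct circular Koenigs nets by taking these lines from Poncelet chains inscribed in a second conic $\cD$. The coordinate axes correspond to common points of $\cC$ and $\cD$. Theorem~\ref{thm:surface} shows that the construction gives every generic factorisable isothermic net in $\R^3$. Theorem~\ref{thm:system} shows that it gives every generic factorisable circular coordinate system in dimension $d\geq3$. Since two conics have at most four common points, $d\leq4$. A sign argument then excludes Euclidean space (Theorem~\ref{thm:signature}). Thus circularity has to be given up for Euclidean discrete confocal systems, but not for a single quadric, and not for confocal systems in Minkowski $3$-space.

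The approximation of smooth quadrics is treated in Section~\ref{sec:quadrics}. In particular, Theorem~\ref{thm:ellipsoid} gives a convex discrete isothermic ellipsoid for any three distinct semi-axes. It has infinitely many faces, which accumulate at the plane through the umbilics. Section~\ref{sec:ic} describes the special case that leads back to incircular nets. Our classification concerns generic factorisable nets, and we make no claim about nets that do not factorise.

\section{Preliminaries}\label{sec:prelim}

We equip $\R^d$, $d\geq3$, with a scalar product $\langle x,x\rangle=\sum_km_kx_k^2$, where $m_k=\pm1$. A \emph{net} is a map $x$ from a possibly infinite box in $\Z^N$, $N\geq2$, to $\R^d$. We always assume that the box contains $\{0,1,2\}^N$. A \emph{Q-net} is a net with planar elementary quadrilaterals. A quadrilateral with no three collinear vertices is \emph{circular} if the four vectors $(1,x,\langle x,x\rangle)$ are linearly dependent. In Euclidean space this means that its vertices lie on a circle. A net is circular if all its elementary quadrilaterals are.

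Consider an interior vertex of a two-dimensional Q-net, with neighbours $X_1,\dots,X_4$ in cyclic order. Let $M_j$ be the intersection point of the diagonals of the quadrilateral containing $X_j$ and $X_{j+1}$. The net is a \emph{Koenigs net} if at every such vertex
\begin{equation}\label{eq:koenigs}
\prod_{j\in\Z/4\Z}\frac{l(M_j,X_j)}{l(M_j,X_{j+1})}=1 .
\end{equation}
Here $l$ is the oriented length, and a quotient is $1$ if $M_j$ is at infinity. By \cite{BF}, this holds if and only if the quadrilaterals have inscribed conics such that neighbouring conics touch their common edge-line at the same point. A circular Koenigs net is called \emph{isothermic}.

Two vectors $v,\bar v$ with non-zero coordinates will be called \emph{separated} if the $d$ numbers $|\bar v_k/v_k|$ are distinct.

\begin{defn}
A net is \emph{factorisable} if $x_k(n)=f_{1k}(n_1)\cdots f_{Nk}(n_N)$ for $k=1,\dots,d$. A factorisable net is \emph{generic} if the following hold.
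\begin{enumerate}[label=(G\arabic*)]
\item No vertex and no edge vector has a zero coordinate.
\item The endpoints of each edge are separated, and so are any two consecutive edge vectors of a parameter line.
\item No edge is isotropic and no elementary quadrilateral has three collinear vertices.
\end{enumerate}
\end{defn}

In smooth confocal coordinates, $x_k^2$ is proportional to $\prod_i(u_i-a_k)$ with distinct $a_k$. Hence the derivatives $\partial_i\log|x_k|$ are distinct for distinct $k$, and so are the derivatives $\partial_i\log|\partial_ix_k|$. Factorisable nets that converge, with their first and second difference quotients, to confocal coordinates away from the coordinate hyperplanes are therefore eventually generic.

A \emph{step} in direction $i$ is a pair $(n,n+1)$ of values of $n_i$. When the direction is fixed we omit the index $i$.

\begin{lem}\label{lem:planar}
A generic factorisable net is a Q-net if and only if there are distinct numbers $a_1,\dots,a_d$ and, for each direction, a sequence of numbers $p_j\notin\{a_1,\dots,a_d\}$ such that
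\begin{equation}\label{eq:step}
\frac{f_k(n+1)}{f_k(n)}=\frac{p_{2n+1}-a_k}{p_{2n}-a_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $r_k$ and $s_k$ be the ratios $f_k(n+1)/f_k(n)$ for the two steps of a quadrilateral. The quadrilateral is planar if and only if a non-zero polynomial $c_{00}+c_{10}r+c_{01}s+c_{11}rs$ vanishes at $(1,1)$ and at all $(r_k,s_k)$. These $d+1$ points have distinct first coordinates and distinct second coordinates, so the polynomial is not a product of a function of $r$ and a function of $s$. Thus planarity means that a M\"obius transformation fixing $1$ maps each $r_k$ to $s_k$. Fix one step and put $a_k=1/(r_k-1)$. In a Q-net, the ratios of every step are then the images of the $a_k$ under a M\"obius transformation that maps $\infty$ to $1$. This is \eqref{eq:step}. The converse follows from the same criterion.
\end{proof}

Equation \eqref{eq:step} is the difference equation of \cite{BSST2}, restricted to the integer lattice. So these Q-nets are the \emph{discrete confocal systems} of \cite{BSST2} when $N=d$, and the \emph{discrete quadrics} when $N=2$ and $d=3$.

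For a step $\sigma=(n,n+1)$, write $p=p_{2n}$, $\bar p=p_{2n+1}$ and
\begin{equation}\label{eq:w}
P_\sigma(y)=(y-p)(y-\bar p),\qquad
w_k(\sigma)=\frac{f_k(n)^2}{(p-a_k)^2}=\frac{f_k(n+1)^2}{(\bar p-a_k)^2}.
\end{equation}
Since $w_k(\sigma)=(f_k(n+1)-f_k(n))^2/(\bar p-p)^2$, condition (G2) gives
\begin{equation}\label{eq:sep}
\frac{w_k(\sigma)}{w_l(\sigma)}\neq\frac{w_k(\hat\sigma)}{w_l(\hat\sigma)}\qquad\text{for consecutive steps $\sigma,\hat\sigma$ and $k\neq l$.}
\end{equation}
In particular $p_{2n-1}\neq p_{2n}$, and so $p_j\neq p_{j+1}$ for all $j$.

Let $\tau$ be a step in another direction, with parameters $q,\bar q$. A quadrilateral with the steps $\sigma,\tau$ has vertices $x^{00},x^{10},x^{01},x^{11}$ with the coordinates
\begin{equation}\label{eq:quad}
\begin{aligned}
x^{00}_k&=z_k(p-a_k)(q-a_k),&\qquad x^{10}_k&=z_k(\bar p-a_k)(q-a_k),\\
x^{01}_k&=z_k(p-a_k)(\bar q-a_k),& x^{11}_k&=z_k(\bar p-a_k)(\bar q-a_k).
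\end{aligned}
\end{equation}
Here $z_k^2=h_kw_k(\sigma)w_k(\tau)$, and $h_k$ is the product of the $f_{ik}^2$ over the remaining directions. The vertices satisfy the affine relation
\begin{equation}\label{eq:affine}
(\bar p-\bar q)x^{00}+(p-q)x^{11}-(p-\bar q)x^{10}-(\bar p-q)x^{01}=0 .
\end{equation}
No three of them are collinear precisely when $p,\bar p,q,\bar q$ are distinct.

\begin{lem}\label{lem:circ}
Consider any quadrilateral \eqref{eq:quad} with $z_k\neq0$ and distinct $p,\bar p,q,\bar q$. Put
\[
g(y)=\sum_km_kz_k^2(y-a_k)^2,\qquad J=P_\sigma P_\tau'-P_\sigma'P_\tau .
\]
The following are equivalent.
\begin{enumerate}
\item The quadrilateral is circular.
\item $\sum_km_kz_k^2J(a_k)=0$.
\item $g=\mu P_\sigma-\nu P_\tau$ for some $\mu,\nu\in\R$.
\end{enumerate}
In this case the edges are non-isotropic if and only if $\mu\nu\neq0$. A two-dimensional net of such quadrilaterals, with $\mu\nu\neq0$, is isothermic if and only if
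\[
\chi=\frac{\mu(\bar p-p)^2}{\nu(\bar q-q)^2}
\]
is the quotient of a function of $\sigma$ and a function of $\tau$.
\end{lem}

\begin{proof}
If each vertex in the left-hand side of \eqref{eq:affine} is replaced by the square of its $k$-th coordinate, the result is $-(\bar p-p)(\bar q-q)z_k^2J(a_k)$. So (i) and (ii) are equivalent. The Wronskian of three quadratic polynomials is constant. For $P_\sigma,P_\tau,(y-a)^2$ it equals $2J(a)$, as one sees at $y=a$. Hence the sum in (ii) is half the Wronskian of $P_\sigma,P_\tau,g$, and (ii) is equivalent to (iii).

The squared edge lengths at $x^{00}$ are
\[
(\bar p-p)^2g(q)=\mu(\bar p-p)^2P_\sigma(q),\qquad(\bar q-q)^2g(p)=-\nu(\bar q-q)^2P_\tau(p).
\]
By \eqref{eq:affine}, their quotient is
\[
-\chi\,\frac{\bar p-q}{p-\bar q}=\chi\,\frac{l(M,x^{10})}{l(M,x^{01})},
\]
where $M$ is the intersection point of the diagonals. The analogous formulas hold at the other vertices with the same $\mu,\nu,\chi$. The edge lengths cancel in \eqref{eq:koenigs}. That equation therefore says that the two products of $\chi$ over opposite quadrilaterals at a vertex agree. On a box, this is equivalent to the factorisation of $\chi$.
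\end{proof}

In Euclidean space, the same formulas show that $\chi$ is the cross-ratio of the quadrilateral.

\section{Factorisable nets with circular quadrilaterals}

\subsection{Poncelet chains}\label{sec:chains}

Consider the projective plane of polynomials in $y$ of degree at most two. The squares form a conic $\cC$, and the polynomials vanishing at $p$ form a tangent line $L_p$ of $\cC$. The quadrilateral \eqref{eq:quad} is an affine image of the quadrilateral with the edge-lines $L_p,L_q,L_{\bar p},L_{\bar q}$. Put $Z_k=[(y-a_k)^2]\in\cC$.

Let $\cD\neq\cC$ be a non-degenerate conic through $Z_1,\dots,Z_d$. We parametrise it by $t\mapsto[\Phi(\cdot,t)]$, where $\Phi(y,t)$ has degree at most two in each variable. Let $e_k$ be the parameter of $Z_k$, so that
\[
\Phi(y,e_k)=\gamma_k(y-a_k)^2,\qquad\gamma_k\neq0 .
\]
We write $c(t)$ for the coefficient of $y^2$ in $\Phi(y,t)$, $\Delta(t)$ for the discriminant with respect to $y$, and $\Omega(t)=\prod_k(t-e_k)$.

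A sequence of real numbers $p_j$ with $p_j\neq p_{j+1}$ is a \emph{Poncelet chain} for $\cD$ if there are parameters $t_j$ such that $L_{p_j}$ meets $\cD$ in the two points $t_j,t_{j+1}$, counted with multiplicity. Thus it describes a polygonal chain inscribed in $\cD$ and circumscribed about $\cC$. For the classical description of such chains by biquadratic equations, see \cite{DR}. After a M\"obius transformation of $t$, the countably many parameters that occur are all finite. Then $\Phi(p_j,t)=\lambda_j(t-t_j)(t-t_{j+1})$ with $\lambda_j\neq0$, and hence
\begin{equation}\label{eq:chain}
\gamma_k(p_j-a_k)^2=\lambda_j(e_k-t_j)(e_k-t_{j+1}).
\end{equation}
For a solution of \eqref{eq:step} this gives
\begin{equation}\label{eq:telescope}
\frac{f_k(n+1)^2}{f_k(n)^2}=\frac{\lambda_{2n+1}}{\lambda_{2n}}\cdot\frac{e_k-t_{2n+2}}{e_k-t_{2n}} .
\end{equation}

\begin{defn}\label{def:poncelet}
A generic factorisable Q-net with $N\leq d$ is a \emph{Poncelet net} if its $N$ sequences $(p_j)$ are Poncelet chains for one conic $\cD$ through $Z_1,\dots,Z_d$, and if at one vertex $n$
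\begin{equation}\label{eq:main}
m_kx_k(n)^2=\rho\,\frac{(e_k-u_1)\cdots(e_k-u_d)}{\gamma_k\,\Omega'(e_k)},\qquad k=1,\dots,d,
\end{equation}
with some $\rho\neq0$. For $i\leq N$, $u_i$ is the parameter $t_{2n_i}$ of the $i$-th chain. The remaining $u_i$ are constants.
\end{defn}

By \eqref{eq:telescope}, equation \eqref{eq:main} then holds at every vertex, with $\rho$ depending on the vertex. Its form is unchanged by M\"obius transformations of $t$. It is a deformation of the formula for confocal coordinates, which is the case $\rho=\gamma_k=1$.

\begin{thm}\label{thm:construction}
Every Poncelet net is circular, and its two-dimensional coordinate nets are isothermic. Any $N\leq d$ Poncelet chains and constants $u_{N+1},\dots,u_d$ generate a Poncelet net, for suitable signs $m_k$, provided that all the $t_j$, the constants and the $e_k$ are distinct.
\end{thm}

\begin{proof}
Consider a quadrilateral in the directions $1,2$. Let $s$ and $t$ be the parameters $t_{2n_1+1}$ and $t_{2n_2+1}$ of the first and second chain. Then $\Phi(\cdot,s)=c(s)P_\sigma$ and $\Phi(\cdot,t)=c(t)P_\tau$, and the numbers $s,t,e_1,\dots,e_d$ are distinct. Put $R(e)=\prod_{i\geq3}(e-u_i)$. By \eqref{eq:chain} and \eqref{eq:main}, for some $\tilde\rho\neq0$,
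\[
m_kz_k^2=\frac{\tilde\rho\,\gamma_kR(e_k)}{(e_k-s)(e_k-t)\Omega'(e_k)} .
\]
Thus $g(y)$ is the sum of the residues at $e_1,\dots,e_d$ of
\[
e\longmapsto\frac{\tilde\rho\,\Phi(y,e)R(e)}{(e-s)(e-t)\Omega(e)} .
\]
Since $\deg R\leq d-2$, there is no residue at infinity. Therefore
\begin{equation}\label{eq:residue}
g=\frac{\tilde\rho}{t-s}\left(\frac{R(s)c(s)}{\Omega(s)}P_\sigma-\frac{R(t)c(t)}{\Omega(t)}P_\tau\right).
\end{equation}
By Lemma~\ref{lem:circ} the quadrilateral is circular. As $\Delta(s)=c(s)^2(\bar p-p)^2$, we have
\[
\chi=\frac{\alpha(s)}{\alpha(t)},\qquad\alpha=\frac{R\Delta}{c\,\Omega}.
\]
The polynomial $R$ is fixed on a coordinate net, so this net is isothermic.

For the second statement, define the signs $m_k$ and one vertex by \eqref{eq:main}, and the other vertices by \eqref{eq:step}. Equation \eqref{eq:chain} shows that $p_j\neq a_k$, which gives (G1). Up to factors depending only on $k$ or only on $n$, the numbers $f_k(n)^2$ and $w_k(\sigma)$ are $e_k-t_{2n}$ and $1/(e_k-t_{2n+1})$. This gives (G2). Different chains have no $p_j$ in common, and both coefficients in \eqref{eq:residue} are non-zero. This gives (G3).
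\end{proof}

\subsection{Discrete isothermic quadrics}

\begin{thm}\label{thm:surface}
For a generic factorisable two-dimensional net in $\R^3$, the following are equivalent.
\begin{enumerate}
\item The net is circular and admits touching inscribed conics.
\item The net is isothermic.
\item The net is a Poncelet net.
\end{enumerate}
\end{thm}

The proof uses two lemmas, which are needed again in Section~\ref{sec:systems}.

\begin{lem}\label{lem:recognise}
Consider a generic factorisable Q-net and a conic $\cD$ as in Section~\ref{sec:chains}. Suppose that for each step $\sigma$ in a given direction, $[P_\sigma]$ is a point of $\cD$ with parameter $t(\sigma)$, and that
\[
w_k(\sigma)=\frac{C_k\,r(\sigma)}{e_k-t(\sigma)}
\]
for some numbers $C_k$ and $r(\sigma)$. Then the sequence $(p_j)$ of this direction is a Poncelet chain for $\cD$.
\end{lem}

\begin{proof}
For $\sigma=(n,n+1)$ put $t_{2n+1}=t(\sigma)$. This point of $\cD$ lies on $L_{p_{2n}}$ and $L_{p_{2n+1}}$. Let $n$ be an interior vertex. Let $t^-$ and $t^+$ be the second intersection points of $L_{p_{2n-1}}$ and $L_{p_{2n}}$ with $\cD$. By \eqref{eq:w} and \eqref{eq:chain}, the vector $(\gamma_kf_k(n)^2/C_k)_k$ is a non-zero multiple of both $(e_k-t^-)_k$ and $(e_k-t^+)_k$. Hence $t^-=t^+$, and we take this number as $t_{2n}$. At a boundary vertex, $t_{2n}$ is the second intersection point of the one adjacent line.
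\end{proof}

\begin{lem}\label{lem:rank}
Let $\sigma$ and $\tau$ run through the steps in two directions. Suppose that vectors $v_k(\sigma),v_k(\tau)\in\R^2$, $k=1,\dots,d$, satisfy
\[
\det(v_k(\sigma),v_k(\tau))=\kappa_kK(\sigma,\tau),\qquad\kappa_k\neq0 .
\]
If the matrix $K$ has rank less than two, then there are a direction and two indices $k$ for each of which the vectors $v_k$ in that direction are mutually proportional. Otherwise there are $T_k\in GL_2(\R)$ and $\theta_k\neq0$ such that, with $v=v_1$,
\[
v_k(\sigma)=T_kv(\sigma),\qquad v_k(\tau)=\theta_kT_kv(\tau).
\]
\end{lem}

\begin{proof}
In the first case, for each $k$ one of the two families $v_k(\sigma)$, $v_k(\tau)$ does not span $\R^2$. Since $d\geq3$, the same direction occurs twice. In the second case, the two components of $v_k(\sigma)$, as functions of $\sigma$, form a basis of the column space of $K$. This gives $T_k$. As the $v(\sigma)$ span $\R^2$, the formula for $v_k(\tau)$ follows, with $\theta_k=\kappa_k/(\kappa_1\det T_k)$.
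\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Statements (i) and (ii) are equivalent by \cite{BF}, and (iii) implies (ii) by Theorem~\ref{thm:construction}. Suppose that the net is isothermic. By Lemma~\ref{lem:circ}, there are non-zero multiples $E_\sigma$ of $P_\sigma$ and $E_\tau$ of $P_\tau$, each depending only on its own step, such that
\[
E_\sigma-E_\tau=K(\sigma,\tau)\,g,\qquad K(\sigma,\tau)\neq0 .
\]
Expand $E_\sigma=\sum_kE_k(\sigma)(y-a_k)^2$, and similarly $E_\tau$. Then
\begin{equation}\label{eq:E}
E_k(\sigma)-E_k(\tau)=m_kw_k(\sigma)w_k(\tau)K(\sigma,\tau).
\end{equation}
So Lemma~\ref{lem:rank} applies to the vectors $v_k=(E_k,1)/w_k$. If $E_k$ and $E_l$ were both constant in one direction, then by \eqref{eq:E} so would be $w_k/w_l$, contrary to \eqref{eq:sep}. Hence $K$ has rank two. Let the linear forms $\xi_k,\eta_k$ be the rows of $T_k$. For the steps of both directions we have $E_k=\xi_k(v)/\eta_k(v)$, and
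\begin{equation}\label{eq:eta}
\frac1{w_k(\sigma)}=\eta_k(v(\sigma)),\qquad\frac1{w_k(\tau)}=\theta_k\eta_k(v(\tau)).
\end{equation}
By \eqref{eq:sep}, the forms $\eta_k$ are pairwise independent, and the vectors $v$ of consecutive steps are independent.

We claim that the forms $\xi_k$ are proportional. Let $(p_j)$ and $(q_j)$ be the sequences of the two directions, and put $F_k=f_{1k}(1)^2$ and $G_k=\theta_kf_{2k}(1)^2$. For $\sigma=(0,1)$, $j=1$ and for $\sigma=(1,2)$, $j=2$, equations \eqref{eq:w} and \eqref{eq:eta} give
\[
(p_j-a_k)^2=F_k\eta_k(v(\sigma)),\qquad 0=E_\sigma(p_j)=\sum_kF_k\xi_k(v(\sigma)).
\]
Therefore $\sum_kF_k\xi_k=0$. In the same way $\sum_kG_k\xi_k=0$. If $F$ and $G$ were proportional, the vectors $((y-a_k)^2)_k$ for $y=p_1,p_2,q_1$ would all lie in the two-dimensional space $\{(F_k\eta_k(v))_k:v\in\R^2\}$. But these three vectors are independent, because $p_1,p_2,q_1$ are distinct. So the three forms $\xi_k$ satisfy two independent relations, which proves the claim.

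Choose an affine parameter $t$ on the projective line of vectors $v$ for which all relevant points are finite. Let $e_k$ be the zero of $\eta_k$, and let $u_3$ be the common zero of the $\xi_k$. Then $E_k=c_k(t-u_3)/(t-e_k)$ with $c_k\neq0$. Hence all $[P_\sigma]$ and $[P_\tau]$ lie on the non-degenerate conic $\cD$ given by
\[
\Phi(y,t)=\Omega(t)\sum_k\frac{c_k(y-a_k)^2}{t-e_k},\qquad\gamma_k=c_k\Omega'(e_k).
\]
It differs from $\cC$ because $P_\sigma$ has distinct roots. By \eqref{eq:eta} and Lemma~\ref{lem:recognise}, both sequences are Poncelet chains. Finally, if $s,t$ are the parameters of $\sigma,\tau$, then \eqref{eq:E} reads
\[
m_kz_k^2=\frac{t-s}{K(\sigma,\tau)}\cdot\frac{\gamma_k(e_k-u_3)}{(e_k-s)(e_k-t)\Omega'(e_k)} .
\]
Multiplying by $(p-a_k)^2(q-a_k)^2$ and using \eqref{eq:chain} gives \eqref{eq:main}.
\end{proof}

\subsection{Circular confocal systems}\label{sec:systems}

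For coordinate systems, the Koenigs property does not have to be assumed.

\begin{thm}\label{thm:system}
For a generic factorisable net with $N=d\geq3$, the following are equivalent.
\begin{enumerate}
\item The net is circular.
\item All its two-dimensional coordinate nets are isothermic.
\item The net is a Poncelet net.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:construction}, it remains to show that (i) implies (iii). Let $\sigma,\tau$ be steps in the directions $1,2$. Let $H\subset\R^d$ be the span of all the vectors $h$ with $h_k=\prod_{i\geq3}f_{ik}(n_i)^2$.

Call a subspace $V\subset\R^d$ \emph{$j$-full} if its projection to any $j$ coordinates is onto. Suppose that $V$ is $j$-full, $1\leq j<d$, and that $r$ is a diagonal matrix with distinct non-zero entries. The projection of $V$ to $j+1$ coordinates is either onto or a hyperplane whose normal has no zero entry. In the latter case $rV$ projects to a different hyperplane. So $V+rV$ is $(j+1)$-full. A single $h$ spans a $1$-full subspace. Using (G2) once for each direction $i\geq3$, we find that $H$ is $(d-1)$-full. Consequently \emph{all non-zero vectors annihilating $H$ are proportional and have no zero entry}.

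For each step put $v_k=w_k\cdot(P(a_k),P'(a_k))$. Then
\[
\det(v_k(\sigma),v_k(\tau))=w_k(\sigma)w_k(\tau)J(a_k).
\]
The polynomial $J$ is non-zero and has degree at most two, so it does not vanish at every $a_k$. By Lemma~\ref{lem:circ}, the non-zero vector
\begin{equation}\label{eq:annihilator}
\bigl(m_kw_k(\sigma)w_k(\tau)J(a_k)\bigr)_k
\end{equation}
annihilates $H$. Hence Lemma~\ref{lem:rank} applies, and no entry of $K$ is zero.

Suppose that $K$ has rank one. Then $P'(a_k)/P(a_k)$ and $P'(a_l)/P(a_l)$ are constant in, say, the first direction, for some $k\neq l$. Let $\sigma,\hat\sigma$ be consecutive steps. If $P_\sigma=P_{\hat\sigma}$, the proportionality of the vectors \eqref{eq:annihilator} contradicts \eqref{eq:sep}. Otherwise the line through $[P_\sigma]$ and $[P_{\hat\sigma}]$ contains $Z_k$ and $Z_l$. So $P_\sigma$ is a linear combination of $(y-a_k)^2$ and $(y-a_l)^2$. Evaluating at $p$ and $\bar p$ shows that the ratios \eqref{eq:step} for $k$ and $l$ have equal squares, contrary to (G2). Thus $K$ has rank two.

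We now find $\cD$ by Steiner's projective generation of conics. For $v\neq0$ consider the linear equations
\begin{equation}\label{eq:steiner}
\det\bigl(T_kv,(P(a_k),P'(a_k))\bigr)=0,\qquad k=1,\dots,d,
\end{equation}
for a polynomial $P$ of degree at most two. The $k$-th equation describes a line through $Z_k$. The $Z_k$ are not collinear, so the system has rank at least two. Its $3\times3$ minors are cubic forms in $v$ that vanish at every $v(\sigma)$ and $v(\tau)$. These include four pairwise independent vectors, because $K$ has rank two and no zero entry. So the minors vanish identically. By Cramer's rule, the solutions of \eqref{eq:steiner} are the multiples of a polynomial $\Phi(y,v)$ whose coefficients are forms in $v$ of one degree $\delta\leq2$ with no common factor. Moreover,
\[
\bigl(\Phi(a_k,v),\partial_y\Phi(a_k,v)\bigr)=\eta_k(v)\,T_kv
\]
with forms $\eta_k$ of degree $\delta-1$. Let $c(v)$ be the coefficient of $y^2$ in $\Phi$. Since $\Phi(\cdot,v(\sigma))=c(v(\sigma))P_\sigma$, and likewise for $\tau$, we obtain
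\[
w_k(\sigma)=\frac{c(v(\sigma))}{\eta_k(v(\sigma))},\qquad w_k(\tau)=\frac{\theta_k\,c(v(\tau))}{\eta_k(v(\tau))}.
\]
By \eqref{eq:sep}, the $\eta_k$ are pairwise independent linear forms. At the zero of $\eta_k$ we have $[\Phi]=Z_k$. So $\Phi$ parametrises a non-degenerate conic $\cD\neq\cC$ through all $Z_k$. By Lemma~\ref{lem:recognise}, the first two sequences are Poncelet chains for $\cD$.

The same argument applies to the directions $1,i$. The resulting conic shares with $\cD$ the points $Z_1,Z_2,Z_3$ and two further distinct points $[P_\sigma]$, so it is $\cD$. Thus all $d$ sequences are Poncelet chains for $\cD$.

By \eqref{eq:telescope}, equation \eqref{eq:main} now holds at all vertices after its right-hand side is multiplied by suitable constants $C_k\neq0$. The computation leading to \eqref{eq:residue} applies with $m_k/C_k$ in place of $m_k$. By the Wronskian identity in Lemma~\ref{lem:circ}, the vector \eqref{eq:annihilator} therefore still annihilates $H$ when its entries are divided by the $C_k$. Hence the $C_k$ are equal, and the net is a Poncelet net.
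\end{proof}

\begin{thm}\label{thm:signature}
If a generic factorisable net with $N=d\geq3$ is circular, then, up to an overall sign, the scalar product has signature $(2,1)$ or $(2,2)$. In particular, no generic discrete confocal system in a Euclidean space of dimension $d\geq3$ is circular, even on $\{0,1,2\}^d$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:system} the net is a Poncelet net. The conics $\cC\neq\cD$ have $d$ common points, so $d\leq4$.

Apply \eqref{eq:main} at the vertex $(0,1,\dots,1)$, and eliminate $\gamma_k$ by \eqref{eq:chain} for the first chain and $j=0$. Up to a common sign, $m_k$ is then the sign of the residue at $e_k$ of
\[
S(t)=\frac{(t-t_1)(t-u_2)\cdots(t-u_d)}{\Omega(t)},
\]
where $t_1$ belongs to the first chain. Each zero of $S$ on the real projective line is an interior point of a chain. It lies on two distinct real tangents of $\cC$, so $\Delta>0$ there. Suppose that $\Delta<0$ on an open arc with the endpoints $e_k$ and $e_l$. Then $S$ has constant sign on this arc, so its residues at the two ends have opposite signs. Thus $m_k=-m_l$.

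Regard $\Delta$ as a non-zero binary quartic. It vanishes at every $e_k$. If $d=4$, its roots are simple and it is negative on two opposite arcs, so the signature is $(2,2)$. If $d=3$, its fourth root is real. If this root is different from the $e_k$, it bounds only one of the two negative arcs. If it is one of the $e_k$, then $\Delta$ changes sign at the other two. In both cases $\Delta$ is negative on an arc between two of the $e_k$, and the scalar product is indefinite.
\end{proof}

Both signatures occur, as the next section shows.

\section{Discretisations of quadrics}\label{sec:quadrics}

\subsection{Patches of quadrics and of confocal systems}

Let $a_1,a_2,a_3$ be distinct, and put $\Omega(t)=\prod_k(t-a_k)$. Let $I_1,I_2,I_3$ be disjoint compact intervals that contain no $a_k$. For $u_i\in I_i$, define the signs $m_k$ and a point $X$ by
\[
m_kX_k^2=\frac{(a_k-u_1)(a_k-u_2)(a_k-u_3)}{\Omega'(a_k)},\qquad X_k>0 .
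\]
The point $X$ lies on the three confocal quadrics $\sum_km_kX_k^2/(a_k-u_i)=1$. If $I_3$ is a point, $X$ parametrises a patch of one quadric. Up to reflections, this includes every compact curvature line rectangle that avoids the planes of symmetry on a Euclidean triaxial ellipsoid or hyperboloid of either type.

\begin{thm}\label{thm:local}
Suppose that $N=2$ and $I_3$ is a point, or that $N=3$ and the scalar product is indefinite. Then there are regular parametrisations $u_i(s)$ of $I_1,\dots,I_N$ and, for small $\eps>0$, Poncelet nets $x^\eps$ such that
\[
x^\eps(n)=X\bigl(u_1(\eps n_1),\dots,u_N(\eps n_N)\bigr)+O(\eps^2)
\]
uniformly on the whole patch.
\end{thm}

\begin{proof}
Choose a polynomial $\ell$ of degree at most one such that $U=\Omega\ell$ is positive on $I_1,\dots,I_N$. This is possible unless $N=3$ and the sign of $\Omega$ alternates along the three intervals. In that case the $u_i$ would interlace the $a_k$, and the $m_k$ would all be equal. Let $u_i$ be the solution of $u'=\sqrt{U(u)}$ that starts at the left endpoint of $I_i$.

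Choose numbers $\beta_k$ with $\ell(t)=\sum_k\beta_k(t-a_k)/\Omega'(a_k)$, and put
\[
\Psi(y,t)=\sum_k\frac{\beta_k(y-a_k)^2\,\Omega(t)}{(t-a_k)\Omega'(a_k)},\qquad
\Phi(y,t)=(y-t)^2-\frac{\eps^2}{16}\Psi(y,t).
\]
Then $\Psi(t,t)=U(t)$, and $\Phi$ defines a conic $\cD$ with $e_k=a_k$ and $\gamma_k=1-\eps^2\beta_k/16$. For $p$ near $I_i$, the equation $t=p+\frac\eps4\sqrt{\Psi(p,t)}$ has a smooth solution $t=T(p,\eps)$. The two roots of $\Phi(p,\cdot)$ are $T(p,\pm\eps)$. Hence $t_0=u_i(0)$, $t_j=T(p_j,-\eps)$, $t_{j+1}=T(p_j,\eps)$ define a strictly increasing Poncelet chain. Taking the odd and even parts of $T$ with respect to $\eps$ gives
\[
t_{j+1}-t_j=\frac\eps2\sqrt{U(p_j)}+O(\eps^3),\qquad\frac{t_j+t_{j+1}}2=p_j+O(\eps^2).
\]
This is the midpoint rule for $u'=\sqrt{U(u)}$, up to an error $O(\eps^3)$ per step. So $t_j=u_i(j\eps/2)+O(\eps^2)$ throughout the interval.

By Theorem~\ref{thm:construction}, the chains generate a Poncelet net with $\rho=1$ and positive coordinates at $n=0$. The coordinates stay positive by \eqref{eq:step}. The number $\lambda_j-1$ is $\eps^2$ times a fixed polynomial in $p_j$, so $\lambda_{2n+1}/\lambda_{2n}=1+O(\eps^3)$. By \eqref{eq:telescope}, $\rho=1+O(\eps^2)$ at all vertices. The estimate now follows from \eqref{eq:main}.
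\end{proof}

If $U$ has four simple roots, then so has $\Delta=\eps^2U/4+O(\eps^4)$ for small $\eps$, and $\cD$ meets $\cC$ in a fourth point $Z_4$. Four chains in disjoint intervals with $U>0$ then generate a Poncelet net with $N=d=4$. By Theorem~\ref{thm:signature}, its signature is $(2,2)$.

\subsection{The ellipsoid}

When $\cD$ touches $\cC$ at $Z_2$, the chains are given by hyperbolic functions, and one net covers half of an ellipsoid. Let $A>B>C>0$ be the semi-axes and let $\eps>0$. Put
\[
b=\frac{A^2-2B^2+C^2}{A^2-C^2}\in(-1,1),\qquad\kappa=\cosh\frac\eps2,
\]
\[
K_1=\frac{\sqrt{2(1-b)}}{\kappa-b}A,\qquad K_2=B,\qquad K_3=\frac{\sqrt{2(1+b)}}{\kappa+b}C .
\]
Define $\varrho_\pm:\Z\to\R$ by
\[
\varrho_\pm(0)=1,\qquad\frac{\varrho_\pm(n+1)}{\varrho_\pm(n)}=\frac{\cosh((2n+\frac32)\eps)\pm b}{\cosh((2n+\frac12)\eps)\pm b}.
\]

\begin{thm}\label{thm:ellipsoid}
The factorisable net $x:\Z^2\to\R^3$ in Euclidean space given by
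\[
x(n,m)=\frac{\bigl(K_1\sinh n\eps\cosh m\eps,\ K_2,\ K_3\cosh n\eps\sinh m\eps\bigr)}{\varrho_-(n)\,\varrho_+(m)}
\]
has the following properties.
\begin{enumerate}
\item It is isothermic. So its quadrilaterals have circumscribed circles and touching inscribed conics.
\item Let $\mathcal K_\eps$ be the closed convex hull of the net and of its mirror image in the plane $x_2=0$. The quadrilaterals of these two nets are convex, and they tile the part of $\partial\mathcal K_\eps$ outside this plane.
\item As $\eps\to0$, we have $x(n,m)=X(n\eps,m\eps)+O(\eps^2)$ uniformly on $\Z^2$, where $X$ is a curvature line parametrisation of the half $x_2>0$ of the ellipsoid with the semi-axes $A,B,C$. The Hausdorff distance between $\mathcal K_\eps$ and the solid ellipsoid is $O(\eps^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The net has vertices on two coordinate planes, so we verify (i) directly from Lemma~\ref{lem:circ}. Put
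\[
a_1=\frac1{\kappa-b},\quad a_2=0,\quad a_3=\frac{-1}{\kappa+b},\quad
p_j=\frac1{\cosh((j+\frac12)\eps)-b},\quad q_j=\frac{-1}{\cosh((j+\frac12)\eps)+b}.
\]
The product formulas for $\cosh\alpha\pm\cosh\beta$ show that the quadrilateral at $(n,m)$ has the form \eqref{eq:quad}, with the distinct parameters $p_{2n},p_{2n+1},q_{2m},q_{2m+1}$ and with $z_k=K_k\varphi_k\psi_k$, where
\begin{align*}
\varphi&=\frac1{\varrho_-(n)p_{2n}}\left(\frac{-(\kappa-b)}{2\sinh((n+\frac12)\eps)},\ 1,\ \frac{\kappa+b}{2\cosh((n+\frac12)\eps)}\right),\\
\psi&=\frac1{\varrho_+(m)q_{2m}}\left(\frac{\kappa-b}{2\cosh((m+\frac12)\eps)},\ 1,\ \frac{-(\kappa+b)}{2\sinh((m+\frac12)\eps)}\right).
\end{align*}
Put $s=\cosh((2n+1)\eps)$, $t=-\cosh((2m+1)\eps)$ and
\[
\Phi(y,e)=(1+by)^2-2\kappa ey(1+by)+(e^2+\kappa^2-1)y^2 .
\]
The roots of $\Phi(\cdot,s)$ are $p_{2n},p_{2n+1}$, and those of $\Phi(\cdot,t)$ are $q_{2m},q_{2m+1}$. Furthermore,
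\begin{gather*}
\Phi(y,1)=(\kappa-b)^2(y-a_1)^2,\qquad\Phi(y,-1)=(\kappa+b)^2(y-a_3)^2,\\
c(e)=(e-\kappa b)^2+(\kappa^2-1)(1-b^2)>0,\qquad\Delta(e)=4(\kappa^2-1)(e^2-1).
\end{gather*}
Since $(1-b)A^2+(1+b)C^2=2B^2$, there is $\omega\in(-1,1)$ with $(1-b)A^2=(1-\omega)B^2$ and $(1+b)C^2=(1+\omega)B^2$. We find
\[
\frac{g(y)}{z_2^2}=y^2-\frac{(1-\omega)\Phi(y,1)}{2(1-s)(1-t)}-\frac{(1+\omega)\Phi(y,-1)}{2(1+s)(1+t)} .
\]
The two fractions on the right are the residues at $e=\pm1$ of
\[
e\longmapsto\frac{(e-\omega)\Phi(y,e)}{(e^2-1)(e-s)(e-t)},
\]
and the sum of all four finite residues is $y^2$. Hence
\[
g=\frac{z_2^2}{s-t}\left(\frac{s-\omega}{s^2-1}\Phi(\cdot,s)-\frac{t-\omega}{t^2-1}\Phi(\cdot,t)\right).
\]
By Lemma~\ref{lem:circ} the net is isothermic, with the negative cross-ratios
\[
\chi=\frac{(s-\omega)/c(s)}{(t-\omega)/c(t)} .
\]

Next we prove (iii). Let $\Lambda(u)=\log(\cosh2u\pm b)$. The increment of $\log\varrho_\pm(n)-\frac12\Lambda(n\eps)$ from $n$ to $n+1$ is
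\[
\Lambda((n+\tfrac34)\eps)-\Lambda((n+\tfrac14)\eps)-\tfrac12\bigl(\Lambda((n+1)\eps)-\Lambda(n\eps)\bigr).
\]
This expression vanishes for quadratic polynomials. So it is bounded by a constant times $\eps^3\max|\Lambda'''|$, with the maximum taken over $[n\eps,(n+1)\eps]$. As $\Lambda'''$ decays exponentially, the absolute values of the increments have sum $O(\eps^2)$. This gives the uniform estimate, with
\[
X(u,v)=\frac{\bigl(\sqrt{2(1+b)}\,A\sinh u\cosh v,\ \sqrt{1-b^2}\,B,\ \sqrt{2(1-b)}\,C\cosh u\sinh v\bigr)}{\sqrt{(\cosh2u-b)(\cosh2v+b)}} .
\]
The identity
\[
(\cosh2u-b)(\cosh2v+b)=2(1+b)\sinh^2u\cosh^2v+1-b^2+2(1-b)\cosh^2u\sinh^2v
\]
shows that $X$ lies on the ellipsoid. Since $\sinh u\cosh v\pm\cosh u\sinh v=\sinh(u\pm v)$, it is a bijection from $\R^2$ to the half $x_2>0$. The M\"obius transformation $e\mapsto B^2+(A^2-B^2)(1-b)/(e-b)$ maps $1,\infty,-1$ to $A^2,B^2,C^2$. Let $u_1,u_2$ be the images of $\cosh2u$ and $-\cosh2v$. Then $X_1^2$ is a constant multiple of $(A^2-u_1)(A^2-u_2)$, and similarly for $X_2^2$ and $X_3^2$. The equation of the ellipsoid determines the three constants. So $u_1,u_2$ are its confocal coordinates, and the parameter lines of $X$ are curvature lines. The second derivatives of $X$ are bounded. Hence each point $X(u,v)$ is within $O(\eps^2)$ of a convex combination of four vertices of the net, and the Hausdorff estimate follows.

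It remains to prove (ii). The bound on the increments also shows that, for each fixed $\eps$, the net is bounded and $x_2(n,m)\to0$ as $(n,m)\to\infty$. Since $p_i>0>q_j$, the quadrilaterals are convex by \eqref{eq:affine}. The functions $\varrho_\pm$ are even, so the net is symmetric in the planes $x_1=0$ and $x_3=0$. Fix a quadrilateral with $n,m\geq0$, and note that
\[
a_3=q_0<q_1<\dots<a_2=0<\dots<p_1<p_0=a_1 .
\]
With $\Omega(y)=\prod_k(y-a_k)$, define the linear function
\[
L(x)=\sum_k\frac{x_k}{z_k\Omega'(a_k)} .
\]
Its coefficients are positive, because $x(n+1,m+1)$ has positive coordinates and $(\bar p-a_k)(\bar q-a_k)$ has the sign of $\Omega'(a_k)$.

For $n',m'\geq0$ we have $x_k(n',m')=z_kF(a_k)G(a_k)$, where
\[
F(y)=\begin{cases}\displaystyle(y-p_{2n+1})\prod_{j=n+1}^{n'-1}\frac{y-p_{2j+1}}{y-p_{2j}},&n'>n,\\[12pt]
\displaystyle(y-p_{2n})\prod_{j=n'}^{n-1}\frac{y-p_{2j}}{y-p_{2j+1}},&n'\leq n,\end{cases}
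\]
and $G$ is formed in the same way from the $q_j$ and $m,m'$. The zeros and poles of each function alternate, beginning and ending with a zero. So all residues of $F$ and $G$ are negative. Also $G(y)>0$ for $y>0$, and $F(y)<0$ for $y<0$. Therefore $FG$ is the sum of a monic quadratic polynomial and of terms $r_\zeta/(y-\zeta)$. For each pole, either $\zeta\in(0,a_1)$ and $r_\zeta<0$, or $\zeta\in(a_3,0)$ and $r_\zeta>0$. In both cases $r_\zeta/\Omega(\zeta)>0$. By partial fractions,
\[
L(x(n',m'))=\sum_k\frac{F(a_k)G(a_k)}{\Omega'(a_k)}=1-\sum_\zeta\frac{r_\zeta}{\Omega(\zeta)}\leq1 .
\]
Equality holds exactly when there are no poles, that is, at the four vertices of the fixed quadrilateral. Changing the sign of a positive coordinate decreases $L$. So $L<1$ at all other vertices of the net and of its mirror image.

By symmetry, every quadrilateral lies in $\partial\mathcal K_\eps$, and two quadrilaterals meet only in a common edge or vertex. Thus the net extends to a continuous injection of $\R^2$ into the open disc $\partial\mathcal K_\eps\cap\{x_2>0\}$. This map is open by invariance of domain. It is proper because $x_2\to0$ at infinity. Hence it is onto.
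\end{proof}

\subsection{Hyperboloids and incircular nets}\label{sec:ic}

The factor $\rho$ in \eqref{eq:main} usually varies from vertex to vertex. It is constant in the following case. Let $Z_\infty\in\cC$ be the point given by the constant polynomials.

\begin{prop}\label{prop:hyperboloid}
Consider a two-dimensional Poncelet net in $\R^3$. Suppose that $\cD$ contains $Z_\infty$, with a parameter different from $u_3$. Then the vertices lie on a doubly ruled quadric, and the diagonals of all quadrilaterals are generators of this quadric.
\end{prop}

\begin{proof}
No line $L_{p_j}$ contains $Z_\infty$, so we may give this point the parameter $t=\infty$. Then the coefficient of $t^2$ in $\Phi$ is constant. So all $\lambda_j$ are equal and $\rho$ is constant. Moreover $\deg c\leq1$, $\gamma_k=c(e_k)$, and $\Delta$ is a constant multiple of $\Omega$. By \eqref{eq:main}, all vertices satisfy
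\[
\mathcal Q(x):=\sum_k\frac{\gamma_km_kx_k^2}{e_k-u_3}=\rho .
\]
Let $g_{\mathcal Q}(y)=\mathcal Q\bigl((z_k(y-a_k))_k\bigr)$. The computation of \eqref{eq:residue}, with $c$ in place of $R$, shows that $g_{\mathcal Q}$ is a multiple of
\[
\frac{P_\sigma(y)}{(\bar p-p)^2}-\frac{P_\tau(y)}{(\bar q-q)^2}=\frac{r}{(r-1)^2}-\frac{\tilde r}{(\tilde r-1)^2},\qquad r=\frac{\bar p-y}{p-y},\quad\tilde r=\frac{\bar q-y}{q-y}.
\]
If $\bar p+\bar q\neq p+q$, the diagonal $x^{11}-x^{00}$ is a multiple of $(z_k(y-a_k))_k$ for the finite value of $y$ with $r\tilde r=1$. There $g_{\mathcal Q}$ vanishes. Otherwise the diagonal is a multiple of $z$, and the leading coefficient $\mathcal Q(z)$ of $g_{\mathcal Q}$ vanishes. Thus the diagonal is isotropic for $\mathcal Q$ and joins two points of the quadric $\mathcal Q=\rho$, so it is a generator. Exchanging $p$ and $\bar p$ gives the other diagonal.
\end{proof}

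Projecting these generators along a coordinate axis gives a grid of lines tangent to a conic, and hence a line grid with touching inscribed conics in the sense of \cite{BF}. In the Euclidean case with $\rho=1$ and $\gamma_k>0$, the scaling $x_k\mapsto\sqrt{\gamma_k}\,x_k$ moves the vertices to the points with the confocal coordinates $(u_1,u_2,u_3)$. The generators then form one of the grids of \cite{ABST}, whose planar limits are incircular nets. The discrete ellipsoids differ from these nets in the position of the fourth common point of $\cC$ and $\cD$. It is $Z_\infty$ in Proposition~\ref{prop:hyperboloid}, and it coincides with $Z_2$ in Theorem~\ref{thm:ellipsoid}.

\end{document}
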